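\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}

\newcommand\eps{\varepsilon}
\newcommand\hilb{\mathcal H}
\newcommand\bofh{\mathcal B(\mathcal H)}
\newcommand\cA{\mathcal A}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\fE{\mathfrak E}
\newcommand\fS{\mathfrak S}
\newcommand\fm{\mathfrak m}
\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\cD{\overline{\mathbb D}}
\newcommand\lre{\sigma_{\ell re}}
\DeclareMathOperator\clos{clos}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\mind{min.ind}
\DeclareMathOperator\nul{nul}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\dist{dist}

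\begin{document}

\title[Limits of differences of idempotents]{The closures of the set of differences of idempotents and of the set of sums of two quadratic elements of $\bofh$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the norm-closure of the set $\fE-\fE$ of differences of idempotent operators on an arbitrary complex Hilbert space. Marcoux, Radjavi and Zhang had identified the matrices and the compact operators in this closure. On a separable space, membership is decided by the semi-Fredholm index, the components of the essential spectrum, and a rank inequality at isolated points. More generally, we determine the closure of the set of sums $A+B$ in which $A$ and $B$ satisfy two prescribed quadratic equations. This includes the linear combinations of two idempotents with prescribed coefficients.
\end{abstract}

\keywords{differences, idempotents, quadratic operators, closures, similarity orbits}
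\subjclass[2020]{Primary: 47A58. Secondary: 47A53, 47A10}

\maketitle

\section{Introduction}

\subsection{}
Let $\bofh$ be the algebra of bounded operators on a complex Hilbert space $\hilb$, and let $\fE:=\{E\in\bofh:E^2=E\}$. We write $\sim$, $\simeq$ and $\simeq_a$ for similarity, unitary equivalence and approximate unitary equivalence, also between operators on different spaces, and $\clos$ for norm-closure.

When $\dim\hilb<\infty$, Hartwig and Putcha~\cite{HP} described the set
\[
\fE-\fE:=\{E-F:E,F\in\fE\}
\]
in terms of Jordan forms. Their theorem has since been extended to sums of two quadratic matrices; see de Seguins Pazzis~\cite{P1,P2} and the references there. In infinite dimensions there are partial results on $\fE-\fE$, notably those of Wang and Wu~\cite{WW}. Our subject is the norm-closure of this set.

\subsection{Notation}
Let $x$ be an element of a unital $C^*$-algebra, and put
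\[
\Sigma(x):=\sigma(x)\cup\sigma(-x).
\]
If $\tau\cap\sigma(x)$ is clopen in $\sigma(x)$, then $E(\tau;x)$ denotes the corresponding Riesz idempotent, which is $0$ if the intersection is empty. An element with a one-sided inverse is of one of three \textbf{types}: invertible, left invertible only, or right invertible only. The elements of each type form an open set. The algebra $C^*(x)$ is always taken to be unital, and $\bbD$ is the open unit disc.

The \textbf{rank} of an operator is the Hilbert dimension of the closure of its range. For every cardinal $\fm$, the operators of rank at most $\fm$ form a closed set. The direct sum of $\fm$ copies of $T$ is $T^{(\fm)}$, and $T^{(\infty)}:=T^{(\aleph_0)}$. If $\lambda$ is not an accumulation point of $\sigma(T)$, its \textbf{multiplicity} is $\mu_T(\lambda):=\rank E(\{\lambda\};T)$. The points with $0<\mu_T(\lambda)<\infty$ are the \textbf{normal eigenvalues} of $T$, and they form the set $\sigma_0(T)$.

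We denote by $\pi$ the quotient map onto the Calkin algebra, and set
\[
\sigma_e(T):=\sigma(\pi(T)),\qquad
\lre(T):=\{\lambda:T-\lambda\text{ is not semi-Fredholm}\}.
\]
For semi-Fredholm $T$ we put $\ind T:=\nul T-\nul T^*$ and $\mind T:=\min(\nul T,\nul T^*)$. The standard Fredholm theory that we use can be found in~\cite{He}.

\smallskip

The study of $\clos(\fE-\fE)$ was begun in~\cite{MRZ1}, where Sections~3 and~4 contain the following result.

\begin{thm}\label{thm:MRZ} \emph{\textbf{[Marcoux, Radjavi and Zhang.]}}
Let $K$ be a compact operator on a separable Hilbert space, with its sign chosen so that $r:=\mu_K(1)-\mu_K(-1)\ge0$. Then $K\in\clos(\fE-\fE)$ if and only if $\nul(K-I)\ge r$ and $\mu_K(\lambda)=\mu_K(-\lambda)$ for all $\lambda\notin\{-1,0,1\}$.
\end{thm}

In~\cite{MRZ2} the same authors found the biquasitriangular limits of commutators of idempotents. Such commutators lie in $\fE-\fE$, so this gives a sufficient condition for membership in $\clos(\fE-\fE)$. Sums and products of elements of $\fE-\fE$ are studied in~\cite{MRZ2} and by Aouichaoui~\cite{Ao}. To our knowledge, the whole of $\clos(\fE-\fE)$ has not been described before. On a separable space the answer is as follows.

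\begin{thm}\label{thm:doi}
Let $\hilb$ be separable and infinite-dimensional. An operator $T\in\bofh$ lies in $\clos(\fE-\fE)$ if and only if it satisfies the following three conditions.
\begin{enumerate}
\item[(i)] $\ind(T-\lambda)=\ind(T+\lambda)$ whenever both operators are semi-Fredholm.
\item[(ii)] Every component of $\sigma_e(T)$ meets $-\sigma_e(T)$, unless it is an isolated point $\zeta\in\{-1,1\}$ of $\sigma_e(T)$ with $(\pi(T)-\zeta)E(\{\zeta\};\pi(T))=0$.
\item[(iii)] If $\lambda$ is an isolated point of $\sigma(T)\cup\sigma(-T)$, then
\begin{align*}
\mu_T(\lambda)&=\mu_T(-\lambda)&&\text{if }\lambda\ne\pm1,\\
\rank\big((T-\lambda)E(\{\lambda\};T)\big)&\le\mu_T(-\lambda)&&\text{if }\lambda=\pm1.
\end{align*}
\end{enumerate}
\end{thm}

For compact $T$, conditions (i) and (ii) are automatic, and the rank in (iii) equals $\mu_T(\lambda)-\nul(T-\lambda)$. This gives back Theorem~\ref{thm:MRZ}.

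\subsection{}
We shall prove a theorem which requires neither separability nor the particular coefficients $1$ and $-1$. Fix $a,b\in\bbC$ for the rest of the paper, and let
\[
\fS=\fS_{a,b}:=\{A+B:A^2=a^2I,\ B^2=b^2I\}.
\]
We use the same symbol whatever the underlying space. By completing squares, the set of sums of two operators satisfying prescribed quadratic equations is a scalar translate of some $\fS_{a,b}$. In particular,
\[
\fE-\fE=\fS_{1/2,1/2},\qquad
\alpha\fE+\beta\fE=\tfrac{\alpha+\beta}2I+\fS_{\alpha/2,\beta/2}\quad(\alpha\beta\ne0).
\]
Put
\[
p(z):=\big(z^2-(a+b)^2\big)\big(z^2-(a-b)^2\big).
\]
For $\lambda\neq0$, let $\nu(\lambda)\in\{0,1,2\}$ be the order of $\lambda$ as a zero of $p$. In the case of $\fE-\fE$ we have $\nu(\pm1)=1$, and $\nu=0$ elsewhere.

\begin{defn}
An element $x$ of a unital $C^*$-algebra is \textbf{admissible} if
\begin{enumerate}
\item[(A1)] $x-\lambda$ and $x+\lambda$ are of the same type whenever both have a one-sided inverse; and
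\item[(A2)] every component of $\sigma(x)$ which misses $-\sigma(x)$ is an isolated point $\zeta$ of $\sigma(x)$, and $(x-\zeta)^{\nu(\zeta)}E(\{\zeta\};x)=0$.
\end{enumerate}
An isolated point $\zeta$ of $\sigma(x)$ is \textbf{unpaired} if $-\zeta\notin\sigma(x)$. The set of unpaired points is denoted by $\Upsilon(x)$.
\end{defn}

These notions depend only on $x$ as an element of $C^*(x)$. If $x$ is admissible, then $\Upsilon(x)$ consists of non-zero zeros of $p$.

\begin{thm}\label{thm:main}
Let $\hilb$ be any complex Hilbert space. An operator $T\in\bofh$ lies in $\clos\fS_{a,b}$ if and only if it satisfies the following four conditions.
\begin{enumerate}
\item[(a)] The image of $T$ in $\bofh/\cJ$ is admissible for every closed two-sided ideal $\cJ$ other than $\{0\}$ and $\bofh$.
\item[(b)] $\ind(T-\lambda)=\ind(T+\lambda)$ whenever both operators are Fredholm.
\item[(c)] For every non-zero isolated point $\lambda$ of $\Sigma(T)$,
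\[
\rank\big((T-\lambda)^{\nu(\lambda)}E(\{\lambda\};T)\big)\le\mu_T(-\lambda).
\]
\item[(d)] If $a^2\ne b^2$ and $0\in\sigma_0(T)$, then $\mu_T(0)$ is even.
\end{enumerate}
\end{thm}

On a separable, infinite-dimensional space, the only ideal in (a) is that of the compact operators. Hence Theorem~\ref{thm:doi} is a special case of Theorem~\ref{thm:main}.

\subsection{}
Section~\ref{sec2} proves that the conditions are necessary. For the converse we use the Similarity Orbit Theorem of Apostol, Fialkow, Herrero and Voiculescu, applied to models whose essential spectrum has no isolated points. An unpaired point of $\sigma_e(T)$ prevents a direct application, since it remains isolated in the essential spectrum of every nearby element of $\fS$. In Section~\ref{sec3} we split such points off without losing the interior of the spectrum, which may be needed to match eigenvalues on the opposite side of the origin. Section~\ref{sec4} then settles the separable case, and Section~\ref{sec5} the general one.

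\section{Elementary and general results}\label{sec2}

\subsection{}
The class $\clos\fS$ is invariant under similarity, approximate unitary equivalence, finite direct sums and the operations $T\mapsto T^{(\fm)}$. We use these facts without comment.

Suppose that $x=u+v$ in a unital $C^*$-algebra, where $u^2=a^2$ and $v^2=b^2$, and let $c:=uv-vu$. Then $u$ and $v$ commute with $x^2=a^2+b^2+uv+vu$ and anticommute with $c$. Also $c^2=(uv+vu)^2-4a^2b^2$. Thus
\begin{equation}\label{eq:c}
cx=-xc,\qquad c^2=p(x).
\end{equation}
Identities of this kind are classical in the study of two projections or two quadratic matrices; see~\cite{Da,P2}. If $\tau$ is clopen in $\Sigma(x)$, then integrating $c(z-x)^{-1}=(z+x)^{-1}c$ around $\tau$ gives $cE(\tau;x)=E(-\tau;x)c$. Therefore
\begin{equation}\label{eq:riesz}
p(x)E(\tau;x)=c\,E(-\tau;x)\,c.
\end{equation}

\begin{prop}\label{prop:nec}
Every $T\in\clos\fS$ satisfies conditions \emph{(a)--(d)} of Theorem~\ref{thm:main}.
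\end{prop}

\begin{proof}
Write $T=\lim T_n$ with $T_n\in\fS$. Type and Fredholm index are locally constant. In proving (A1) and (b), we may therefore assume that $T\in\fS$ and that $p(\lambda)\ne0$.

Let $x$ and $c$ satisfy \eqref{eq:c}. If $w(x-\lambda)=1$, then
\[
p(x)=cw(x-\lambda)c=-cwc(x+\lambda).
\]
Since $p(x)-p(-\lambda)$ is also a left multiple of $x+\lambda$, and $p(-\lambda)=p(\lambda)\neq0$, the element $x+\lambda$ is left invertible. The same argument works on the right and with $-\lambda$ in place of $\lambda$, which proves (A1). When $x=T$, the operator $c$ maps each of the spaces $\ker(T\pm\lambda)$ injectively into the other, and $c^*$ does the same for $\ker(T\pm\lambda)^*$. This proves (b).

Now let $x_n\to x$ denote either $T_n\to T$ or its image in a quotient. Given a clopen subset $\tau$ of $\Sigma(x)$, choose a Cauchy domain $\Omega\supseteq\tau$ with $\overline\Omega\cap\Sigma(x)=\tau$. For large $n$ the set $\tau_n:=\Omega\cap\Sigma(x_n)$ is clopen in $\Sigma(x_n)$, and $E(\pm\tau_n;x_n)\to E(\pm\tau;x)$. In particular, these idempotents are eventually similar to their limits.

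A component of $\sigma(x)$ which misses $-\sigma(x)$ lies in a clopen subset $\tau$ of $\sigma(x)$ which misses $-\sigma(x)$. This $\tau$ is clopen in $\Sigma(x)$, and $E(-\tau_n;x_n)=0$ for large $n$. Applying \eqref{eq:riesz} to $x_n$ and passing to the limit, we get $p(x)E(\tau;x)=0$. So $\tau$ is finite, and cancelling the factors of $p$ which do not vanish at $\zeta\in\tau$ gives (A2). This completes (a).

For (c), take $x=T$ and $\tau=\{\lambda\}$. By \eqref{eq:riesz}, $p(T_n)E(\tau_n;T_n)$ has rank at most $\mu_T(-\lambda)$ for large $n$. The same is then true of $p(T)E(\{\lambda\};T)$, and we cancel factors as before.

For (d), take $\tau=\{0\}$, and let $\Omega$ be a small disc centred at $0$. Since $p(0)=(a^2-b^2)^2\ne0$, we may suppose that $p$ has no zero in $\Omega$. Fix a large $n$, and write $T_n=A+B$ with $A^2=a^2I$ and $B^2=b^2I$. As $E(\tau_n;T_n)$ is a Riesz idempotent of $T_n^2$, its range is invariant under $A$ and $B$. On this space, which has dimension $\mu_T(0)$, the operator $AB-BA$ is invertible by \eqref{eq:c}. It anticommutes with $A$ and $B$, at least one of which is invertible. Taking determinants gives $(-1)^{\mu_T(0)}=1$.
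\end{proof}

We turn to the operators from which approximants will be built. For an operator $W$, put
\[
R(W):=\begin{bmatrix}0&W\\I&0\end{bmatrix}.
\]
Part (i) below is a familiar device in the matrix problem (cf.~\cite{P2}). Parts (iii) and (iv) adapt the finite-dimensional arguments of~\cite[Section~3]{MRZ1}.

\begin{lem}\label{lem:blocks}\
\begin{enumerate}
\item[(i)] $R(W)\in\fS$ for every operator $W$.
\item[(ii)] If $\zeta\ne0$ and $(Y-\zeta)^{\nu(\zeta)}=0$, then $Y\in\fS$.
\item[(iii)] Let $F$ be a matrix with $\mu_F(\lambda)=\mu_F(-\lambda)$ for all $\lambda$. If $a^2=b^2$ or $\mu_F(0)$ is even, then $F\in\clos\fS$.
\item[(iv)] Let $\lambda\ne0$ and $\sigma(T_\pm)\subseteq\{\pm\lambda\}$. Suppose that $T_-$ acts on a space of finite dimension $k\ge0$, that $T_+$ acts on a space of larger dimension, and that $\rank(T_+-\lambda)^{\nu(\lambda)}\le k$. Then $T_+\oplus T_-\in\clos\fS$.
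\end{enumerate}
\end{lem}

\begin{proof}
(i) With $s:=a+b$,
\[
\begin{bmatrix}I&s\\0&I\end{bmatrix}R(W)\begin{bmatrix}I&-s\\0&I\end{bmatrix}
=\begin{bmatrix}a&W-s^2\\0&-a\end{bmatrix}+\begin{bmatrix}b&0\\I&-b\end{bmatrix}.
\]

(ii) If $\nu(\zeta)=0$, the space is zero. If $\nu(\zeta)=1$, then $Y=\pm aI\pm bI$. If $\nu(\zeta)=2$, then $ab=0$, say $b=0$. In that case $\zeta=\pm a$, and we write $Y=\zeta I+(Y-\zeta)$.

(iii) Triangularise $F$, and perturb its diagonal entries slightly so that they are distinct and form a set symmetric about $0$. The result is similar to a direct sum of $2\times2$ matrices $R(\lambda^2)$ and, if $\mu_F(0)$ is odd, one $1\times1$ zero matrix. When $a^2=b^2$, the latter is $a+(-a)\in\fS$.

(iv) The operator $T_+-\lambda$ is quasinilpotent and has a power of finite rank, so it is nilpotent. We can therefore enlarge $\ran(T_+-\lambda)^{\nu(\lambda)}$, one dimension at a time, to an invariant subspace of dimension $k$. Relative to this subspace,
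\[
T_+=\begin{bmatrix}F&Z\\0&Y\end{bmatrix},\qquad (Y-\lambda)^{\nu(\lambda)}=0.
\]
Replace $F$ by $F+\delta$ and $T_-$ by $T_--\delta$, where $\delta\ne0$ is small. Since $F+\delta$ and $Y$ have disjoint spectra, the perturbed operator is similar to $(F+\delta)\oplus(T_--\delta)\oplus Y$. This lies in $\clos\fS$ by (ii) and (iii).
\end{proof}

\section{Poles of the essential resolvent}\label{sec3}

\subsection{}
In this section and the next, all Hilbert spaces are separable. Each component of $\bbC\setminus\sigma_e(T)$ either lies in $\sigma(T)$ or meets $\sigma(T)$ only in normal eigenvalues. The union of the components of the first kind is the open set
\[
G(T):=(\operatorname{int}\sigma(T))\setminus\sigma_e(T).
\]
We say that $T$ has an \textbf{essential pole of order at most $\nu$} at $\zeta$ if $(z-\zeta)^\nu(\pi(T)-z)^{-1}$ exists and is bounded on a punctured neighbourhood of $\zeta$. Equivalently, $\zeta$ is not an accumulation point of $\sigma_e(T)$ and $(\pi(T)-\zeta)^\nu E(\{\zeta\};\pi(T))=0$. This includes the trivial case in which $T-\zeta$ is Fredholm. Direct summands below may act on the zero space.

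\begin{lem}\label{lem:split}
Suppose that $T$ has an essential pole of order at most $\nu\in\{1,2\}$ at $\zeta$. Then there are compact operators $K$ of arbitrarily small norm such that $T+K\sim T_1\oplus Y$, where $T_1-\zeta$ is Fredholm and $(Y-\zeta)^\nu=0$.
\end{lem}

\begin{proof}
We may assume that $\zeta\in\sigma_e(T)$. Lift $E(\{\zeta\};\pi(T))$ to an idempotent, which after a fixed similarity is an orthogonal projection. Then
\[
T=(T_0\oplus Y_0)+L,
\]
where $T_0-\zeta$ is Fredholm, and $L$ and $(Y_0-\zeta)^\nu$ are compact.

By changing $L$, we can arrange that $(Y_0-\zeta)^\nu=0$ and that $Y_0$ is an orthogonal direct sum of finite matrices. This is clear if $\nu=1$. If $\nu=2$, we use Olsen's theorem~\cite{Ol} that an operator with compact square is a compact perturbation of a square-zero operator. A square-zero operator is unitarily equivalent to $\left[\begin{smallmatrix}0&D\\0&0\end{smallmatrix}\right]\oplus0$ with $D\ge0$, and $D$ is a compact perturbation of a diagonal operator by the Weyl--von Neumann Theorem.

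Let $P_n$ be the projection onto the sum of the spaces of $T_0$ and of the first $n$ blocks of $Y_0$. Then $K_n:=P_nLP_n-L$ tends to $0$ in norm. The operator $T+K_n$ commutes with $P_n$, and its restrictions to $\ran P_n$ and $\ker P_n$ are the required $T_1$ and $Y$.
\end{proof}

This perturbation may remove from the spectrum a component of $G(T)$ of index zero. To prevent that, we apply the lemma twice, using the first subspace of Apostol's triangular representation~\cite{Ap}.

\begin{prop}\label{prop:split}
Let $\Upsilon$ be a finite subset of $\sigma_e(T)$, and suppose that $T$ has an essential pole of order at most $\nu_\zeta\in\{1,2\}$ at each $\zeta\in\Upsilon$. Then there are compact operators $K$ of arbitrarily small norm such that
\[
T+K\sim T_1\oplus\bigoplus_{\zeta\in\Upsilon}Y_\zeta,
\]
where $(Y_\zeta-\zeta)^{\nu_\zeta}=0$, $\sigma_e(T_1)=\sigma_e(T)\setminus\Upsilon$ and $G(T)\subseteq G(T_1)$.
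\end{prop}

\begin{proof}
By induction, it is enough to treat one point $\zeta$. Write $\nu:=\nu_\zeta$ and $\Omega:=\bbC\setminus\sigma_e(T)$.

We begin with an observation. Suppose that a compact perturbation of $T$ has the form $\left[\begin{smallmatrix}A&*\\0&B\end{smallmatrix}\right]$, with $A-z$ Fredholm for all $z\in\Omega$. Then $B-z$ is also Fredholm for $z\in\Omega$, and the essential resolvents of $A$ and $B$ are the diagonal entries of $(\pi(T)-z)^{-1}$. Hence both $A$ and $B$ have an essential pole of order at most $\nu$ at $\zeta$.

Let $\Omega_0$ be the set of points of $\Omega$ near which $\nul(T-\lambda)$ is constant. It is open and dense in $\Omega$, and the projection onto $\ker(T-\lambda)$ depends continuously on $\lambda\in\Omega_0$. Put
\[
\cM:=\overline{\operatorname{span}}\,\{\ker(T-\lambda):\lambda\in\Omega_0\},\qquad A:=T|_\cM.
\]
For $z\in\Omega$, the operator $A-z$ has closed range and finite-dimensional kernel, being a restriction of a Fredholm operator. Its range contains $\ker(T-\lambda)$ for every $\lambda\in\Omega_0\setminus\{z\}$, and by continuity these kernels span a dense subspace of $\cM$. So $A-z$ is Fredholm and surjective, and $\ind(A-z)\ge0$. On a component of $G(T)$ where $\ind(T-z)=0$, the kernels of $T-z$ are non-zero. It follows that $\ind(A-z)>0$ throughout such a component.

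By the observation, Lemma~\ref{lem:split} applies to $A$. It gives a small compact perturbation $T'$ of $T$ with an invariant subspace $\cM'\subseteq\cM$ such that, for $A':=T'|_{\cM'}$, the operator $A'-z$ is Fredholm on $\Omega\cup\{\zeta\}$ and has the same index as $A-z$ on $\Omega$. By continuity, $\ind(A'-\zeta)\ge0$. After a further small finite-rank perturbation on $\cM'$, we may assume that $A'-\zeta$ has a right inverse $V$.

By the observation again, Lemma~\ref{lem:split} applies to the compression of $T'$ to $(\cM')^\perp$. We obtain a compact operator $K$, as small as we please, such that
\[
T+K\sim\begin{bmatrix}A'&Q_1&Q_2\\0&B'&0\\0&0&Y\end{bmatrix},
\]
where $B'-\zeta$ is Fredholm and $(Y-\zeta)^\nu=0$. Since $(Y-\zeta)^2=0$, the operator $Z:=VQ_2+V^2Q_2(Y-\zeta)$ satisfies $A'Z-ZY=Q_2$. The entry $Q_2$ can therefore be removed by a similarity, and
\[
T+K\sim T_1\oplus Y,\qquad T_1:=\begin{bmatrix}A'&Q_1\\0&B'\end{bmatrix}.
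\]
As $T_1-\zeta$ is Fredholm, $\sigma_e(T_1)=\sigma_e(T)\setminus\{\zeta\}$. Let $z\in G(T)$. Either $\ind(T_1-z)=\ind(T-z)\ne0$, or else $\ind(A'-z)>0$ and $z$ is an eigenvalue of $T_1$. Thus the open set $G(T)$ lies in $\sigma(T_1)\setminus\sigma_e(T_1)$, and hence in $G(T_1)$.
\end{proof}

\section{The closure of $\fS$ in the separable setting}\label{sec4}

\subsection{}
We shall need two known theorems. The first is a special case of the Similarity Orbit Theorem~\cite[Chapter~9]{AFHV}, announced in~\cite{AHV}; see also the restricted form quoted in~\cite[Theorem~5.3]{Sc}. The second is from~\cite{Vo}.

\begin{thm}\label{thm:SOT} \emph{\textbf{[Apostol, Fialkow, Herrero and Voiculescu.]}}
Let $M$ and $X$ act on separable, infinite-dimensional Hilbert spaces. Suppose that $\sigma_e(M)$ has no isolated points, and that
\begin{enumerate}
\item[(i)] $\lre(M)\subseteq\lre(X)$, and every component of $\lre(X)$ meets $\sigma_e(M)$;
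\item[(ii)] for all $\lambda\notin\lre(X)$ and $k\ge1$,
\[
\ind(M-\lambda)=\ind(X-\lambda),\qquad \mind(M-\lambda)^k\le\mind(X-\lambda)^k;
\]
\item[(iii)] $\sigma_0(X)\subseteq\sigma_0(M)$, and $\mu_M(\lambda)=\mu_X(\lambda)$ for $\lambda\in\sigma_0(X)$.
\end{enumerate}
Then $X$ is a norm limit of operators similar to $M$.
\end{thm}

\begin{thm}\label{thm:V} \emph{\textbf{[Voiculescu.]}}
Let $T$ act on a separable, infinite-dimensional Hilbert space, and let $\rho$ be a unital $*$-representation of $C^*(\pi(T))$ on a separable Hilbert space. Then $T\simeq_aT\oplus\rho(\pi(T))$.
\end{thm}

The next lemma is a symmetric version of the standard construction of operators with prescribed index function (cf.~\cite{AM,He}).

\begin{lem}\label{lem:model}
Let $\Gamma=-\Gamma$ be a non-empty compact set, and let $\iota:\bbC\setminus\Gamma\to\mathbb Z\cup\{\pm\infty\}$ be even, locally constant and zero near infinity. Then there is $M_0\in\fS$, acting on a separable space, such that $\lre(M_0)=\Gamma$ and such that, for $\lambda\notin\Gamma$, the operator $M_0-\lambda$ has a one-sided inverse and index $\iota(\lambda)$.
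\end{lem}

\begin{proof}
Let $\Gamma':=\{z^2:z\in\Gamma\}$. The formula $n(z^2):=\iota(z)$ defines a locally constant function on $\bbC\setminus\Gamma'$. Let $W$ be the direct sum of a normal operator with spectrum and essential spectrum $\Gamma'$ and of the following operators, where $\Omega$ runs over the bounded components of $\bbC\setminus\Gamma'$.
\begin{itemize}
\item If $n<0$ on $\Omega$, take $|n|$ copies of multiplication by $z$ on the Bergman space of $\Omega$.
\item If $n>0$ on $\Omega$, take $n$ copies of the adjoint of multiplication by $z$ on the Bergman space of $\{\bar z:z\in\Omega\}$.
\end{itemize}
Let $w\notin\Gamma'$, and let $W_\Omega$ be one of the summands attached to $\Omega$. If $w\in\Omega$, then $W_\Omega-w$ has a one-sided inverse, and has index $-1$ or $1$ respectively. Otherwise it has an inverse of norm at most $1/\dist(w,\Gamma')$. So $W-w$ has a one-sided inverse and index $n(w)$, and $\lre(W)=\Gamma'$. The identity
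\[
\begin{bmatrix}I&\lambda\\0&I\end{bmatrix}(R(W)-\lambda)\begin{bmatrix}I&\lambda\\0&I\end{bmatrix}
=\begin{bmatrix}0&W-\lambda^2\\I&0\end{bmatrix}
\]
and Lemma~\ref{lem:blocks}(i) show that $M_0:=R(W)$ is as required.
\end{proof}

If $S\simeq S^{(\infty)}$, then $C^*(S)$ contains no non-zero compact operator. Moreover, $S-\lambda$ is semi-Fredholm exactly when it has a one-sided inverse, and its index is then $0$, $-\infty$ or $\infty$ according to its type. Given $\eps>0$, choose a dense sequence $(z_n)$ in $\eps\cD$ and put
\[
S[\eps]:=\bigoplus_n(S+z_n).
\]

\begin{lem}\label{lem:thick}
If $S\simeq S^{(\infty)}$, then $\lre(S[\eps])=\lre(S)+\eps\cD$. For $\lambda$ outside this set, $S[\eps]-\lambda$ has a one-sided inverse and is of the same type as $S-\lambda$.
\end{lem}

\begin{proof}
The function $z\mapsto\inf_{\|\xi\|=1}\|(S-z)\xi\|$ is continuous. Hence $S[\eps]-\lambda$ is left invertible if and only if $S-z$ is left invertible for all $z\in\lambda+\eps\cD$. The same holds on the right. If this disc misses $\lre(S)$, then the type of $S-z$ is constant on it, and $S[\eps]-\lambda$ has that type. If the disc meets $\lre(S)$, then $S[\eps]-\lambda$ has no one-sided inverse. Since $S[\eps]\simeq S[\eps]^{(\infty)}$, it is then not semi-Fredholm.
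\end{proof}

\begin{thm}\label{thm:sep}
If $\hilb$ is separable and $T\in\bofh$ satisfies conditions \emph{(a)--(d)} of Theorem~\ref{thm:main}, then $T\in\clos\fS$.
\end{thm}

\begin{proof}
\textsc{Step one: unequal multiplicities.}
Let $\lambda$ be an isolated point of $\Sigma(T)$ with $\mu_T(-\lambda)<\mu_T(\lambda)$. Then $\mu_T(-\lambda)$ is finite, and $\nu(\lambda)>0$ by (c). So there are only finitely many such points. By (c) and Lemma~\ref{lem:blocks}(iv), the Riesz summand of $T$ corresponding to $\{\lambda,-\lambda\}$ lies in $\clos\fS$. This set is symmetric and clopen in $\Sigma(T)$, so the complementary summand still satisfies (a)--(d). We may therefore assume that
\begin{equation}\label{eq:mult}
\mu_T(\lambda)=\mu_T(-\lambda)\quad\text{for every isolated point $\lambda$ of }\Sigma(T).
\end{equation}
If the space is now finite-dimensional, Lemma~\ref{lem:blocks}(iii) finishes the proof. Assume that it is not, and put
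\begin{gather*}
t:=\pi(T),\qquad \Upsilon:=\Upsilon(t),\qquad \Lambda:=\lre(T)\setminus\Upsilon,\qquad G:=G(T),\\
G_\infty:=\{\lambda\notin\lre(T):\ind(T-\lambda)=\pm\infty\}.
\end{gather*}
The set $\Upsilon$ is finite and $\Lambda$ is compact.

\smallskip
\textsc{Step two: the spectrum near an unpaired point.}
We claim that, for sufficiently small $r>0$, every $\zeta\in\Upsilon$ satisfies
\begin{equation}\label{eq:dich}
(\zeta+r\bbD)\setminus\{\zeta\}\subseteq G\qquad\text{or}\qquad-\zeta+r\bbD\subseteq G.
\end{equation}
For small $r$, both of these connected sets miss $\sigma_e(T)$. If neither lies in $G$, then they meet $\sigma(T)$ only in normal eigenvalues. After shrinking $r$, the second set meets $\sigma(T)$ at most in $-\zeta$. A point $\lambda$ of $\sigma(T)$ in the first set would now be isolated in $\Sigma(T)$ with $\mu_T(\lambda)>0=\mu_T(-\lambda)$, which \eqref{eq:mult} forbids. Hence $\zeta$ itself is isolated in $\Sigma(T)$. But $\mu_T(\zeta)$ is infinite and $\mu_T(-\zeta)$ is finite, again contrary to \eqref{eq:mult}. This proves the claim.

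Fix such an $r$. Let $\Upsilon_1$ be the set of $\zeta\in\Upsilon$ for which the first alternative in \eqref{eq:dich} holds, and let $\Upsilon_2:=\Upsilon\setminus\Upsilon_1$. Note that $\Lambda\ne\varnothing$. Otherwise $\lre(T)=\Upsilon$ would be finite and non-empty, with connected complement, and $G$ would be empty, contrary to \eqref{eq:dich}.

The function $\ind(T-\lambda)$ is finite and constant on a punctured disc about each point of $\Upsilon$. It therefore extends to a locally constant function $j$ on $\bbC\setminus\Lambda$. By (A1), (b) and continuity, $j(\lambda)=j(-\lambda)$ whenever both are defined. So
\[
\iota(\lambda):=\begin{cases}j(\lambda)&\text{if }\lambda\notin\Lambda,\\ j(-\lambda)&\text{if }\lambda\notin-\Lambda\end{cases}
\]
defines an even, locally constant function on $\bbC\setminus(\Lambda\cap-\Lambda)$ which is zero near infinity.

\smallskip
\textsc{Step three: splitting off the unpaired points.}
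Let $\eps>0$, and put
\[
\Phi:=\Lambda+\eps\cD,\qquad O:=(\Lambda+\eps\bbD)\cup(\Upsilon+r\bbD)\cup G\cup G_\infty.
\]
The set $O$ is open. The compact set $\Delta:=\sigma(T)\setminus O$ consists of normal eigenvalues, and so it is finite. Write $T\sim T_\Delta\oplus T^\circ$, where $T_\Delta$ is a matrix with spectrum $\Delta$ and $\sigma(T^\circ)\subseteq O$.

By (A2), Proposition~\ref{prop:split} applies to $T^\circ$ with $\nu_\zeta=\nu(\zeta)$. Using also Lemma~\ref{lem:blocks}(ii) and the upper semicontinuity of the spectrum, we find a compact $K$ with $\|K\|<\eps$ such that
\[
T+K\sim T_\Delta\oplus T_1\oplus Y,\qquad Y\in\fS.
\]
Here $\lre(T_1)=\Lambda$, $\ind(T_1-\lambda)=j(\lambda)$ for $\lambda\notin\Lambda$, and
\[
G\cup G_\infty\subseteq\sigma(T_1)\subseteq O.
\]

\smallskip
\textsc{Step four: enlarging the essential spectrum.}
Let $\rho$ be the direct sum of countably infinitely many copies of a faithful unital representation of $C^*(t)$ on a separable space. Let $e:=1-E(\Upsilon;t)$, and let $S$ be the restriction of $\rho(t)$ to $\ran\rho(e)$. Then $S\simeq S^{(\infty)}$ and $\lre(S)=\Lambda$. For $\lambda\notin\Lambda$, the operator $S-\lambda$ is invertible if $j(\lambda)$ is finite, and has index $j(\lambda)$ otherwise. Put
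\[
X:=T_\Delta\oplus T_1\oplus S[\eps].
\]
By Lemma~\ref{lem:thick},
\[
\lre(X)=\Phi,\qquad \sigma(X)=\Delta\cup\sigma(T_1)\cup\Phi,\qquad \ind(X-\lambda)=\iota(\lambda)\quad(\lambda\notin\Phi).
\]
By Theorem~\ref{thm:V}, $T+K\simeq_a(T+K)\oplus\rho(t)^{(\infty)}$. The latter is within $\eps\|e\|$ of
\[
(T+K)\oplus\bigoplus_n\rho(t+z_ne)\ \sim\ X\oplus Y\oplus\big(\rho(t)|_{\ker\rho(e)}\big)^{(\infty)}.
\]
The last summand lies in $\fS$, by (A2) and Lemma~\ref{lem:blocks}(ii). If we show that $X\in\clos\fS$, it will follow that $\dist(T,\fS)\le\eps(1+\|e\|)$. Since $e$ does not depend on $\eps$, this will prove the theorem.

\smallskip
\textsc{Step five: the normal eigenvalues of $X$.}
The set $\sigma_0(X)$ is finite, because $\sigma_0(T_1)$ can accumulate only in $\Lambda\subseteq\operatorname{int}\Phi$. The set
\[
O':=\Phi\cup(\Upsilon_1+r\bbD)\cup G\cup G_\infty
\]
consists of non-isolated points of $\sigma(X)$.

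Let $\lambda\in\sigma_0(X)$, so that $\lambda\notin O'$, and suppose that $-\lambda\notin O'$ as well. Since $-(\Upsilon_2+r\bbD)\subseteq G\subseteq O'$, neither of $\pm\lambda$ lies in $\Upsilon_2+r\bbD$. Hence neither lies in $O\cup\Phi$. At both points, therefore, $X$ and $T$ have the same multiplicity as $T_\Delta$, and $\lambda$ is isolated in $\Sigma(T)$. By \eqref{eq:mult}, $\mu_X(\lambda)=\mu_X(-\lambda)$.

We conclude that the symmetric set $\Theta:=\sigma_0(X)\cup-\sigma_0(X)$ lies in $\sigma(X)$, and that there is an even function $m$ on $\Theta$ which agrees with $\mu_X$ on $\sigma_0(X)$. Moreover, if $0\in\Theta$, then $0\in\sigma_0(T)$ and $m(0)=\mu_T(0)$. Let $F$ be the matrix having a single Jordan block, of size $m(\lambda)$, at each $\lambda\in\Theta$. By (d) and Lemma~\ref{lem:blocks}(iii), $F\in\clos\fS$.

\smallskip
\textsc{Step six: the model.}
Let $\Gamma:=(\Lambda\cap-\Lambda)+\eps\cD$, a symmetric subset of $\Phi$. We claim that every component $\Phi_0$ of $\Phi$ either meets $\Gamma$ or contains a point at which $\iota$ is infinite.

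Suppose not. Each component of $\Phi$ contains a disc of radius $\eps$ centred in $\Lambda$. So there are finitely many components, and $\Lambda_0:=\Lambda\cap\Phi_0$ is non-empty and clopen in $\Lambda$. By supposition, $\Lambda_0$ misses $-\Lambda$, and $\iota$ is finite on a neighbourhood of $\Lambda_0$. Also, $\Lambda_0$ misses $-\Upsilon$, by the definition of unpaired points. Consequently $T+\lambda$ is Fredholm for $\lambda\in\Lambda_0$, and $T-\lambda$ is Fredholm for all $\lambda\notin\Lambda_0$ close to $\Lambda_0$. Thus $\Lambda_0$ is a clopen subset of $\sigma_e(T)$ which misses $-\sigma_e(T)$. By (A2), $\Lambda_0\subseteq\Upsilon$, a contradiction.

In particular $\Gamma\ne\varnothing$, for otherwise $\iota$ would vanish identically. Let $M_0$ be given by Lemma~\ref{lem:model} for $\Gamma$ and $\iota$, and put $M:=M_0\oplus F\in\clos\fS$. We check the hypotheses of Theorem~\ref{thm:SOT}.

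The set $\sigma_e(M)=\Gamma\cup\{\lambda\notin\Gamma:\iota(\lambda)=\pm\infty\}$ has no isolated points, and (i) follows from the claim. On $\sigma_0(X)$, and hence by symmetry on $\Theta$, we have $\lambda\notin\Gamma$ and $\iota(\lambda)=0$. So $M_0-\lambda$ is invertible for $\lambda\in\Theta$, and (iii) follows.

For (ii), let $\lambda\notin\Phi$. Both indices equal $\iota(\lambda)$. If $\lambda\notin\Theta$, then $M-\lambda$ has a one-sided inverse, and so $\mind(M-\lambda)^k=0$. If $\lambda\in\Theta$, then $\mind(M-\lambda)^k=\min(k,m(\lambda))$, while $X-\lambda$ is a non-invertible Fredholm operator of index zero. The numbers $\mind(X-\lambda)^k=\nul(X-\lambda)^k$ increase strictly until they become constant. If they do become constant, then $\lambda\in\sigma_0(X)$ and their final value is $m(\lambda)$. In either case they are at least $\min(k,m(\lambda))$.

Thus $X$ is a limit of operators similar to $M$, and $X\in\clos\fS$.
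\end{proof}

Together with Proposition~\ref{prop:nec}, this proves Theorem~\ref{thm:doi}.

\begin{eg}
Let $Q$ be a quasinilpotent operator on a separable, infinite-dimensional space, and let $V$ be the unilateral shift. By Theorem~\ref{thm:doi}, what is allowed at $1$ depends on the behaviour at $-1$:
\begin{itemize}
\item $I+Q\in\clos(\fE-\fE)$ if and only if $Q=0$;
\item for finite $k$, $(I+Q)\oplus(-I_k)\in\clos(\fE-\fE)$ if and only if $\rank Q\le k$;
\item $(I+Q)\oplus2V\in\clos(\fE-\fE)$ if and only if $Q$ is compact;
\item $(I+Q)\oplus V\in\clos(\fE-\fE)$ for every $Q$.
\end{itemize}
In the third case the spectrum is the disc $2\cD$, and neither the essential spectrum nor the index function depends on $Q$. Hence the pole condition in Theorem~\ref{thm:doi}(ii) cannot be expressed in terms of these data.
\end{eg}

\section{The non-separable setting}\label{sec5}

\subsection{}
Spectra modulo the various closed ideals of $\bofh$ were used by Herrero~\cite{He75} to study limits of nilpotents on non-separable spaces. We shall decompose $T$ according to these ideals by means of the following result~\cite[Theorem~3.14]{Ha}.

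\begin{thm}\label{thm:H} \emph{\textbf{[Hadwin.]}}
Let $\theta_1$ and $\theta_2$ be unital $*$-representations of a separable unital $C^*$-algebra $\cA$ on arbitrary Hilbert spaces. If $\rank\theta_1(x)=\rank\theta_2(x)$ for all $x\in\cA$, then $\theta_1$ and $\theta_2$ are approximately unitarily equivalent.
\end{thm}

The decomposition may have infinitely many different summands. Approximating them one at a time gives no common bound for the norms of the quadratic operators involved. The next proposition deals with this difficulty.

\begin{prop}\label{prop:chain}
Let $\gamma$ be an ordinal, and let $(S_\alpha)_{\alpha<\gamma}$ be admissible operators on separable spaces with $S_\alpha\simeq S_\alpha^{(\infty)}$. Suppose that for $\alpha\le\beta$ there is a unital $*$-homomorphism $C^*(S_\alpha)\to C^*(S_\beta)$ taking $S_\alpha$ to $S_\beta$. Then, for any cardinals $\kappa_\alpha\geq1$,
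\[
Q:=\bigoplus_{\alpha<\gamma}S_\alpha^{(\kappa_\alpha)}\in\clos\fS.
\]
\end{prop}

\begin{proof}
Each $S_\alpha$ satisfies (a), because $\pi$ is injective on $C^*(S_\alpha)$. It satisfies (b) and (d), because $S_\alpha-\lambda$ is invertible whenever it is Fredholm. In (c), either the right side is $\aleph_0$, or $\lambda$ is unpaired and the left side is $0$ by (A2). Hence $S_\alpha\in\clos\fS$ by Theorem~\ref{thm:sep}.

We argue by transfinite induction on $\gamma$. Only a limit ordinal $\gamma$ needs attention, and by the induction hypothesis we may discard any proper initial segment of the family.

We first remove the unpaired points. The spectra $\sigma(S_\alpha)$ decrease, so a point which is unpaired at some stage remains unpaired until it leaves the spectrum for good. As all such points are zeros of $p$, the sets $\Upsilon(S_\alpha)$ are eventually constant. We may assume that they all equal $\Upsilon$.

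Let $S_\alpha'$ be the restriction of $S_\alpha$ to $\ker E(\Upsilon;S_\alpha)$. Since $Q$ is a unital $*$-homomorphic image of $S_0$, its Riesz decomposition, (A2) and Lemma~\ref{lem:blocks}(ii) give
\[
Q\sim Y\oplus\bigoplus_\alpha(S'_\alpha)^{(\kappa_\alpha)},\qquad Y\in\fS.
\]
If some $S_\alpha'$ acts on the zero space, then so do all later ones, and the induction hypothesis finishes the proof. Otherwise the $S'_\alpha$ are admissible and have no unpaired points, because $-\Upsilon$ misses $\sigma(S_\alpha)$. The orthogonal projections onto the spaces $\ker E(\Upsilon;S_\alpha)$ lie in the algebras $C^*(S_\alpha)$ and correspond under the given homomorphisms. So the $S'_\alpha$ satisfy the remaining hypotheses too. We may therefore assume that $\Upsilon=\varnothing$.

Let $\cJ$ be the closure of the increasing union of the kernels of the maps $C^*(S_0)\to C^*(S_\alpha)$. It is a proper ideal. Represent $C^*(S_0)/\cJ$ faithfully and unitally on a separable space so that the image $S$ of $S_0$ satisfies $S\simeq S^{(\infty)}$. Then $S$ is a $*$-homomorphic image of every $S_\alpha$. An element which is left invertible modulo $\cJ$ is left invertible modulo one of the kernels, and likewise on the right. Thus the left and right spectra of $S_\alpha$ decrease to those of $S$, and $\Lambda_\alpha:=\lre(S_\alpha)$ decreases to $\Lambda:=\lre(S)$.

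Let $\eps>0$. By compactness, there is $\beta<\gamma$ such that each of these three sets for $S_\beta$ lies within $\eps/2$ of the corresponding set for $S$. Put
\[
\Phi:=\Lambda+\eps\cD,\qquad \Gamma:=(\Lambda_\beta\cap-\Lambda_\beta)+\tfrac\eps2\cD.
\]
Let $M_0$ be given by Lemma~\ref{lem:model} for $\Gamma$ and $\iota=0$, and let $M:=S_\beta\oplus M_0\in\clos\fS$. If $\Gamma$ is empty, omit $M_0$. We check that Theorem~\ref{thm:SOT} applies to $M$ and $X:=S[\eps]$.

Let $\lambda$ be an isolated point of $\sigma(S_\beta)$. Then $\lambda\in\Lambda_\beta$, and $-\lambda\in\sigma(S_\beta)$ since $\lambda$ is not unpaired. If $-\lambda\notin\Lambda_\beta$, then for $z\ne\lambda$ near $\lambda$ the operator $S_\beta-z$ is invertible while $S_\beta+z$ is invertible on one side only. This contradicts (A1), so $\lambda\in\Lambda_\beta\cap-\Lambda_\beta$. It follows that $\sigma_e(M)=\sigma(S_\beta)\cup\Gamma$ has no isolated points.

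Next, $\lre(M)=\Lambda_\beta\cup\Gamma\subseteq\Phi=\lre(X)$, and every component of $\Phi$ meets $\Lambda\subseteq\sigma_e(M)$. This is (i). If $\lambda\notin\Phi$, then the type of $S-z$ is constant on $\lambda+\eps\cD$. By the choice of $\beta$, the operator $S_\beta-\lambda$ has that type, and hence so does $M-\lambda$. By Lemma~\ref{lem:thick}, so does $X-\lambda$. This gives (ii). Finally, (iii) holds because $\sigma_0(X)=\varnothing$.

Since $S\simeq S^{(\infty)}$ and $\|S^{(\infty)}-X\|\le\eps$, we conclude that $S$ is within $2\eps$ of an operator similar to $M$. Let
\[
Q_\beta:=\bigoplus_{\beta\le\alpha<\gamma}S_\alpha^{(\kappa_\alpha)},\qquad \kappa:=\sum_{\beta\le\alpha<\gamma}\kappa_\alpha.
\]
For $\alpha\ge\beta$, Theorem~\ref{thm:V} gives $S_\alpha\simeq_aS_\alpha\oplus S$ and $S_\alpha\oplus S_\beta\simeq_aS_\beta$. Approximate unitary equivalence passes to arbitrary direct sums. Hence $Q_\beta\simeq_aQ_\beta\oplus S^{(\kappa)}$, and the latter is within $2\eps$ of an operator similar to
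\[
Q_\beta\oplus M^{(\kappa)}\simeq_aM^{(\kappa)}\in\clos\fS.
\]
The sum over $\alpha<\beta$ lies in $\clos\fS$ by the induction hypothesis. Therefore $\dist(Q,\fS)\le2\eps$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:nec} and Theorem~\ref{thm:sep}, it remains to prove sufficiency when $\dim\hilb>\aleph_0$. Suppose that $T$ satisfies (a)--(d), and let $\cA:=C^*(T)$.

For $\aleph_0\le\fm<\dim\hilb$, let $\cJ_\fm$ be the closed ideal of operators of rank at most $\fm$. Choose a unital representation $\rho_\fm\simeq\rho_\fm^{(\infty)}$ of $\cA$ on a separable space, with kernel $\cA\cap\cJ_\fm$. By (a), each $\rho_\fm(T)$ is admissible. The kernels increase with $\fm$. Writing $\fm^+$ for the successor of $\fm$, we get from Proposition~\ref{prop:chain} that
\[
Q:=\bigoplus_{\aleph_0\le\fm<\dim\hilb}\rho_\fm(T)^{(\fm^+)}\in\clos\fS.
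\]

Let $\hilb_0$ be the closed span of the ranges of the elements of the separable ideal $\cA\cap\cJ_{\aleph_0}$. It is separable and reduces $\cA$. The representation $\theta(Z):=Z|_{\hilb_0}\oplus\rho_{\aleph_0}(Z)$ acts on a separable space and satisfies
\[
\rank\theta(Z)=\min(\rank Z,\aleph_0)\qquad(Z\in\cA).
\]
In particular, $\theta$ is faithful. An operator $Z$ is compact exactly when $(|Z|-\delta)_+$ has finite rank for every $\delta>0$, so $\theta(Z)$ is compact if and only if $Z$ is. Thus $\theta$ induces an isomorphism of $C^*(\pi(T))$ onto $C^*(\pi(\theta(T)))$, and $\theta(T)$ satisfies (a). The Riesz idempotents of $T$ belong to $\cA$, as do the projections onto the kernel and cokernel of each Fredholm operator $T-\lambda$. The rank formula therefore shows that $\theta(T)$ satisfies (b), (c) and (d). By Theorem~\ref{thm:sep}, $\theta(T)\in\clos\fS$.

Finally, the representation $\theta\oplus\bigoplus_\fm\rho_\fm^{(\fm^+)}$ preserves the rank of every $Z\in\cA$. This is clear if $\rank Z\le\aleph_0$. If $\rank Z=\mathfrak r>\aleph_0$, then the image of $Z$ has rank
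\[
\aleph_0+\sum_{\aleph_0\le\fm<\mathfrak r}\fm^+=\mathfrak r.
\]
By Theorem~\ref{thm:H}, $T\simeq_a\theta(T)\oplus Q\in\clos\fS$. \qed

\begin{thebibliography}{99}

\bibitem{Ao} M.A. Aouichaoui, \emph{Optimal lengths of commutators of idempotents and similarity of nilpotent operators to their negatives}, arXiv:2611.01316.

\bibitem{Ap} C. Apostol, \emph{The correction by compact perturbation of the singular behavior of operators}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 155--175.

\bibitem{AFHV} C. Apostol, L.A. Fialkow, D.A. Herrero and D. Voiculescu, \emph{Approximation of Hilbert space operators, Vol.~II}, Research Notes in Math. 102, Pitman, Boston, 1984.

\bibitem{AHV} C. Apostol, D.A. Herrero and D. Voiculescu, \emph{The closure of the similarity orbit of a Hilbert space operator}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 421--426.

\bibitem{AM} C. Apostol and B.B. Morrel, \emph{On uniform approximation of operators by simple models}, Indiana Univ. Math. J. \textbf{26} (1977), 427--442.

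\bibitem{Da} C. Davis, \emph{Separation of two linear subspaces}, Acta Sci. Math. (Szeged) \textbf{19} (1958), 172--187.

\bibitem{Ha} D.W. Hadwin, \emph{Nonseparable approximate equivalence}, Trans. Amer. Math. Soc. \textbf{266} (1981), 203--231.

\bibitem{HP} R.E. Hartwig and M.S. Putcha, \emph{When is a matrix a difference of two idempotents?}, Linear and Multilinear Algebra \textbf{26} (1990), 267--277.

\bibitem{He75} D.A. Herrero, \emph{Norm limits of nilpotent operators and weighted spectra in non-separable Hilbert space}, Rev. Un. Mat. Argentina \textbf{27} (1975), 83--105.

\bibitem{He} D.A. Herrero, \emph{Approximation of Hilbert space operators, Vol.~I}, second edition, Pitman Research Notes in Math. 224, Longman, Harlow, 1989.

\bibitem{MRZ1} L.W. Marcoux, H. Radjavi and Y.H. Zhang, \emph{Around the closures of the set of commutators and the set of differences of idempotent elements of $\bofh$}, J. Operator Theory \textbf{91} (2024), 97--124; arXiv:2205.09043.

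\bibitem{MRZ2} L.W. Marcoux, H. Radjavi and Y.H. Zhang, \emph{Around the closure of the set of commutators of idempotents in $\bofh$: biquasitriangularity and factorisation}, J. Funct. Anal. \textbf{284} (2023), 109854.

\bibitem{Ol} C.L. Olsen, \emph{A structure theorem for polynomially compact operators}, Amer. J. Math. \textbf{93} (1971), 686--698.

\bibitem{Sc} M. Scherer, \emph{Spectra of typical Hilbert space operators}, arXiv:2310.18490.

\bibitem{P1} C. de Seguins Pazzis, \emph{On linear combinations of two idempotent matrices over an arbitrary field}, arXiv:0907.4436.

\bibitem{P2} C. de Seguins Pazzis, \emph{The sum and the product of two quadratic matrices}, arXiv:1703.01109.

\bibitem{Vo} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem{WW} J.-H. Wang and P.Y. Wu, \emph{Difference and similarity models of two idempotent operators}, Linear Algebra Appl. \textbf{208/209} (1994), 257--282.

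\end{thebibliography}

\end{document}
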